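\documentclass[11pt]{article}
\usepackage{fullpage,times,paralist,framed}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1 }\em}{\smallskip}
\newcommand{\ov}{\text{\bf OV}}
\newcommand{\eps}{\varepsilon}

\title{The Orthogonal Vectors Lower Bounds for\\ Branching Programs and Formulas, in One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane and Williams proved that the {\sc Orthogonal Vectors} (\ov{}) problem on $n$ vectors in $d$ dimensions needs size $\tilde\Omega(n\cdot\min(n,2^d))$ in three models: formulas of bounded fan-in, branching programs, and formulas with symmetric gates. We derive all three theorems from one short induction. The argument counts subfunctions, as Nechiporuk's does, but the only fact it needs about a model is how many subfunctions a \emph{single gate} has. A branching program is treated as a formula with one gate. The proof is self-contained, and nothing is lost in the parameters:
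\begin{compactitem}
\item Formulas of either kind need $\Omega(n\cdot\min(n,2^d/\sqrt d))$ leaves, and branching programs need this many nodes divided by $\log(nd)$. These bounds exceed the original ones by a factor of $\log d$.
\item For $d\ge(1+\eps)\log n$, the same proof gives the optimal $\Omega(n^2d)$ for both kinds of formula, and $\Omega(n^2d/\log(nd))$ for branching programs. This includes the recent bounds of Choudhury, Limaye, Sreenivasaiah and Srinivasan.
\end{compactitem}
\end{abstract}

\section{Introduction}

This note concerns the complexity of the following problem.

\begin{framed}
\noindent{\sc Orthogonal Vectors} (\ov{})\\
Given: a list $v_1,\ldots,v_n$ of $d$-bit vectors\\
Decide: Does some pair in the list have no $1$ in a common coordinate?
\end{framed}

Comparing all pairs takes $O(n^2d)$ steps. The \emph{OV Conjecture} says that the exponent $2$ cannot be lowered once $d=\omega(\log n)$. It follows from the Strong Exponential Time Hypothesis~\cite{Wil05}, and it would explain the quadratic running times for problems such as Fr\'echet Distance~\cite{Bri14} and Edit Distance~\cite{BI15}.

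Kane and Williams~\cite{KW19} established the conjecture in three restricted models. Write $Q=n\cdot\min\{n,2^d/\sqrt d\}$. Their lower bounds are of order $Q/\log d$ for the size of bounded fan-in formulas, $Q/(\log(nd)\log d)$ for the size of branching programs, and $Q/\log d$ for the number of wires in formulas with symmetric gates. For $d\ge(1+\eps)\log n$, Choudhury, Limaye, Sreenivasaiah and Srinivasan~\cite{CLSS26} improved the first bound to $\Omega(n^2d)$ over the binary basis, and the second to $\Omega(n^2d/\log(nd))$. Our aim is a single, simpler proof of all these lower bounds. (The average-case upper bound in~\cite{KW19} is a separate result, and we do not treat it.)

\subsection{Three Models, One Proof}

Logarithms are in base $2$, and we assume $n\ge2$ and $d\ge3$.\footnote{For $d\le 2$ we have $Q=O(n)$, and a lower bound of $n$ holds because every vector must be read. Since $n\geq 2$, it makes no difference whether a vector may be paired with itself.} Our bounds are stated in terms of
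\[
M=\binom{d}{\lfloor d/2\rfloor+1}=\Theta(2^d/\sqrt d),\qquad H=\log\sum_{j=0}^{n-1}\binom Mj .
\]
The sum is at least $2^{\min\{n-1,M\}}$. If $M\ge n$, it is also at least $\binom{M}{n-1}\ge(M/n)^{n-1}$. Hence
\begin{equation}\label{eq:H}
nH=\Omega(Q)\ \text{ always},\qquad\text{and}\qquad nH=\Omega_\eps(n^2d)\ \text{ when } d\ge(1+\eps)\log n.
\end{equation}

\begin{theorem}[Formulas of Bounded Fan-in]\label{thm:fanin}
A formula for \ov{} with arbitrary gates of fan-in at most $c$ has at least $nH/(2c+4)$ leaves.
\end{theorem}

\begin{theorem}[Branching Programs]\label{thm:bp}
A branching program for \ov{} has at least $nH/(14\log(nd))$ nodes.
\end{theorem}

\begin{theorem}[Formulas With Symmetric Gates]\label{thm:sym}
A formula for \ov{} with arbitrary symmetric gates of unbounded fan-in has at least $nH/8$ leaves, and hence at least that many wires.
\end{theorem}

By the first half of~\eqref{eq:H}, these imply the three lower bounds of Kane and Williams, each with a factor of $\log d$ to spare. By the second half, they imply the two bounds of Choudhury et al.\footnote{These are stated for two lists of $n$ vectors, with one vector of the pair taken from each. As observed in~\cite{KW19}, lower bounds carry over to that version: supply the same list twice.} The brute-force formula has $n(n-1)d$ leaves, so Theorems~\ref{thm:fanin} and~\ref{thm:sym} are tight up to a constant factor for fixed $c\ge2$ and $d\ge(1+\eps)\log n$.

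\subsection{Intuition}

Fix every vector except $v_i$. The function of $v_i$ that remains can reveal the set of fixed vectors, so there are at least $2^H$ possibilities for it. Now look at a formula in which $k$ leaves read $v_i$. Above the lowest common ancestor of these leaves, the formula sees $v_i$ through one bit. That whole part, however large, acts as one of the four functions of one bit. At the ancestor itself the $k$ leaves split into smaller groups, and we recurse. If the gate at each split can act in only a few ways, there are just $2^{O(k)}$ possibilities in all, and so $k=\Omega(H)$.

\subsection{What is Simpler, and What is Borrowed}

The proof in~\cite{KW19} is carried out once per model. Each time, it enumerates the small devices of that model to obtain a hard function, embeds that function in \ov{}, and rewrites the restricted device as a small one. For formulas it also compares the number of leaves with the total size, and for symmetric gates it counts tree shapes. None of these steps occurs below, and there is no case distinction between large and small $d$.

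The shortest route we know in the literature combines the subfunction count of~\cite{CLSS26} with Nechiporuk's theorems~\cite{Nec66}. That route needs one theorem for formulas, a second for branching programs, and a third for symmetric gates. (The version of the third due to Klauck and Podder~\cite{KP14} loses a factor of $\log(nd)$, which is too much to recover~\cite{KW19} when $d$ is small.) Here Lemma~\ref{lem:few} does the work of all three, and is proved in one paragraph. What remains for each model is a count for one gate.

The underlying method is still Nechiporuk's, and several ingredients are known. Storing vectors from a middle layer and querying their complements is the idea of Kane and Williams. Letting the stored set range over the whole layer is the improvement of Choudhury et al. The use of the four one-bit functions comes from the classical proofs for binary formulas, including Paterson's refinement; see~\cite{Weg87,Juk12,Kla07}. The count of destinations in Section~\ref{sec:bp} is also classical~\cite{Nec66,AZ89}. Hrube\v{s} and Rao~\cite{HR14} give a Nechiporuk-type bound for large fan-in, and classifying gates by a communication cost appears in~\cite{ROS94}. Beame et al.~\cite{BGMS16} give an abstract form of the method, in which each model supplies its own bound for entire devices. Our contribution is to reduce that requirement to a condition on one gate, under which the three models become instances of one induction.

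\section{Lower Bounds}

A \emph{formula} is a rooted tree whose leaves are labeled by literals or constants. Each internal node is a \emph{gate}, which applies some Boolean function to its children. A \emph{subfunction} of $f$ on a set $y$ of variables is a function of $y$ obtained from $f$ by fixing all the other variables.

\paragraph{OV has many subfunctions.}

\begin{lemma}\label{lem:many}
For every $i$, \ov{} has at least $2^H$ subfunctions on the bits of $v_i$.
\end{lemma}

\begin{proof}
Let $A$ be the set of the $M$ vectors with exactly $\lfloor d/2\rfloor+1$ ones. Since $d\ge 3$, the all-ones vector $\vec 1$ is not in $A$. Given $B\subseteq A$ with $|B|\le n-1$, fix the vectors other than $v_i$ to be the members of $B$, padded with copies of $\vec1$. Each fixed vector has more than $d/2$ ones, so no two of them are orthogonal.\footnote{The arXiv version of~\cite{KW19} uses exactly $d/2$ ones, which allows a complementary pair. The extra $1$ rules this out.}

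Now let $v_i$ be the complement of some $x\in A$. A fixed vector $z$ is orthogonal to $v_i$ exactly when $z\le x$ coordinatewise. Since $z$ has at least as many ones as $x$, this means $z=x$. So the output is $1$ exactly when $x\in B$, and the $2^H$ choices of $B$ give distinct subfunctions.
\end{proof}

\paragraph{A formula has few subfunctions if its gates do.}

\begin{definition}
Let $K\ge1$. A gate is \emph{$K$-tame} if, for every $t\ge1$, it has at most $K^t$ subfunctions on each set of $t$ of its inputs.
\end{definition}

\begin{lemma}\label{lem:few}
Let $F$ be a formula with $K$-tame gates, and let $y$ be a set of variables. If exactly $k\ge1$ leaves of $F$ read variables of $y$, then $F$ has at most $4\cdot(4K)^{2k-2}$ subfunctions on $y$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $h$ be the lowest common ancestor of the $k$ leaves. Once the variables outside $y$ are fixed, every leaf outside the subtree of $h$ is constant. The output of $F$ is then $u(\text{value at }h)$, where $u$ is one of the four functions from $\{0,1\}$ to $\{0,1\}$. If $k=1$, then $h$ is the leaf itself and we are done. Otherwise $h$ is a gate, and the $k$ leaves are divided among $t\ge2$ of the subformulas $F_1,\ldots,F_t$ that feed it, with $1\le k_j<k$ of them in $F_j$. The other inputs of $h$ are constant. So every subfunction of $F$ on $y$ has the form
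\[
u\bigl(g(f_1,\ldots,f_t)\bigr),
\]
where $g$ is a subfunction of the gate $h$ on these $t$ inputs, and $f_j$ is a subfunction of $F_j$ on $y$. The number of choices for $u,g,f_1,\ldots,f_t$ is at most
\[
4\cdot K^t\cdot\prod_{j=1}^t 4\cdot(4K)^{2k_j-2}\;=\;4\cdot(4K)^{2k-t}\;\le\;4\cdot(4K)^{2k-2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
A formula for \ov{} with $K$-tame gates has at least $\dfrac{nH}{2\log(4K)}$ leaves.
\end{corollary}

\begin{proof}
Let $k_i$ leaves read $v_i$. Since \ov{} depends on $v_i$, we have $k_i\ge1$. The two lemmas give $2^H\le(4K)^{2k_i}$. Take logarithms and sum over $i$.
\end{proof}

It remains to find $K$ for each model.

\subsection{Constant Fan-in: $K=2^c$}

\begin{reminder}{Theorem~\ref{thm:fanin}}
A formula for \ov{} with arbitrary gates of fan-in at most $c$ has at least $nH/(2c+4)$ leaves.
\end{reminder}

\begin{proof}
There are at most $2^c$ ways to fix the inputs of such a gate outside a given set, so the gate is $2^c$-tame. Apply Corollary~\ref{cor:main}.
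\end{proof}

\subsection{Branching Programs: $K=S^3$}\label{sec:bp}

A \emph{branching program} is a directed acyclic graph with a start node and two sinks, labeled $0$ and $1$. Every other node reads a variable and has one outgoing edge for each of its two values. The output is the label of the sink to which the input leads from the start node.

\begin{reminder}{Theorem~\ref{thm:bp}}
A branching program for \ov{} has at least $nH/(14\log(nd))$ nodes.
\end{reminder}

\begin{proof}
Let the program have $S$ nodes. Give each non-sink node its own new variable, and let $G$ be the function computed after this relabeling. Then \ov{} is computed by a formula with the single gate $G$ and $S-2$ leaves, where the leaf for a node carries the variable that the node originally read.

To see that $G$ is $S^3$-tame, choose $t$ non-sink nodes and fix the variables of the others. From the start node, and along each of the $2t$ edges leaving a chosen node, the path is now forced until it first meets a chosen node or a sink. These $2t+1$ destinations determine the subfunction, so there are at most $S^{2t+1}\le S^{3t}$ subfunctions.

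Corollary~\ref{cor:main} gives $S\ge nH/(4+6\log S)$. If $S\le n^2d$, the denominator is at most $14\log(nd)$. Otherwise $S>nH$, because Lemma~\ref{lem:many} implies $2^H\le 2^{(n-1)d}$.
\end{proof}

\subsection{Symmetric Gates: $K=4$}

\begin{reminder}{Theorem~\ref{thm:sym}}
A formula for \ov{} with arbitrary symmetric gates of unbounded fan-in has at least $nH/8$ leaves, and hence at least that many wires.
\end{reminder}

\begin{proof}
Every subfunction of a symmetric gate is symmetric, and there are $2^{t+1}\le4^t$ symmetric functions of $t$ bits. Apply Corollary~\ref{cor:main} with $K=4$.
\end{proof}

\paragraph{Remark on threshold gates.} Theorem~\ref{thm:sym} remains true if we also allow linear threshold gates with arbitrary real weights. Fixing all but $t$ inputs of such a gate only moves its threshold. The remaining weighted sum takes at most $2^t$ values, so there are at most $2^t+1\le4^t$ subfunctions. Here it matters that we count the subfunctions of one gate: the number of all threshold functions on $t$ bits is $2^{\Theta(t^2)}$.

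\section{Conclusion}

For $d\ge(1+\eps)\log n$, the formula size of \ov{} is $\Theta(n^2d)$ over any basis of $O(1)$-tame gates that contains the DeMorgan basis. For branching programs, a factor of $\log(nd)$ separates Theorem~\ref{thm:bp} from brute force. Finding more subfunctions cannot close this gap, since \ov{} has at most $2^{(n-1)d}$ of them on any one vector. Does \ov{} have branching programs of size $o(n^2d)$ in this range?

\end{document}
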